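\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\bu}{\mathsf{bu}}
\newcommand{\wbu}{\mathsf{wbu}}
\newcommand{\BU}{\mathsf{BU}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ool}[1]{\overline{\overline{#1}}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\toro}{\mathrel{{\circ}\!{\to}}}
\newcommand{\Anc}{({}_k\!\!\to^*_{\cR})[T]}

\begin{document}

\begin{frontmatter}
\title{Bottom-up rewriting and recognizability: a short proof}
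\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Durand and S\'enizergues proved that, for every linear term rewriting system and every integer $k\geq 0$, the ancestors of a recognizable set under \emph{bottom-up$(k)$} derivations form an effectively recognizable set. We give a short and self-contained proof of this theorem. We attach one pattern-matching automaton to each value of the marks that define the strategy, and we saturate the largest of these automata. Correctness rests on one invariant: a subterm marked $m$ is read by the $m$-th automaton. Variable left-hand sides and non-deterministic automata need no separate construction, and no result on ground rewriting is used. Counting the states also gives the known complexity bound for term rewriting systems in the classes $\BU^-(k)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\paragraph{General framework}
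A rewriting relation \emph{inverse-preserves recognizability} when the ancestors of every recognizable set of terms form a recognizable set. If an automaton for the ancestors can be computed, reachability is decidable. The property holds for ground systems \cite{Bra69} and for several classes defined by the shape of the rules, such as the linear growing systems \cite{Jac96} and the inverses of the linear finite path overlapping systems \cite{TKS00}.

Durand and S\'enizergues \cite{DS07,DS09} allow all linear systems and restrict the derivations. Symbols receive integer marks during rewriting, as in match-bounded rewriting \cite{GHW04}. Roughly speaking, a derivation is \emph{bottom-up$(k)$} if it contracts only redexes with an unmarked root and creates no mark above $k$. Their main theorem \cite[Theorem~4.2]{DS09} states that bottom-up$(k)$ rewriting inverse-preserves recognizability. A related strategy, bounded rewriting, was introduced in \cite{DSS10}, and its inverse-preservation property was proved for left-linear systems in \cite{DSy11}.

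The proof in \cite{DS09} simulates the derivations by a ground system and then applies Brainerd's theorem \cite{Bra69}. It truncates each marked term at a depth that depends on the marks, and shows by depth estimates that truncation is compatible with rewriting. This works for a special kind of deterministic automaton and for rules whose left-hand side is not a variable. An encoding and a series of simulation lemmas then remove the two restrictions. The complexity bound for general $k$ requires a second ground system and a further analysis of derivations, by ``cascades''.

We construct the automaton for the ancestors directly, and none of these steps is needed. The method is \emph{saturation}, whose ingredients are known. Adding transitions to an automaton that matches the subterms of left-hand sides is the construction of Comon \cite{Com00} and Jacquemard \cite{Jac96}; see also \cite[Section~3]{DM09}. Instances of subterms of rules serve as states in Gyenizse and V\'agv\"olgyi \cite{GV98}. The closest construction is that of Takai, Kaji and Seki \cite{TKS00}, in which such states are nested and a condition on the rules bounds the nesting. States stratified in levels also appear in \cite{CPSW15}, for root rewriting. Proving soundness by undoing a lowest added transition is standard in this line of work. What we add is an exact correspondence between nesting and marks: for an \emph{arbitrary} linear system, stopping the nesting at depth $k$ yields precisely the bottom-up$(k)$ ancestors.

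\paragraph{Overview of the paper}
Section~\ref{s-prelim} fixes the notation. Section~\ref{s-bu} recalls the definition of bottom-up rewriting. Section~\ref{s-main} states the theorem, builds the automaton (\S\ref{ss-construction}), proves it correct (\S\ref{ss-correctness}) and bounds its size (\S\ref{ss-complexity}). Section~\ref{s-persp} lists two questions.

\tableofcontents

\section{Preliminaries}
\label{s-prelim}

We use the usual vocabulary of terms and tree automata \cite{TATA}. Signatures and rewriting systems are finite, as in the construction of \cite{DS09}.

\subsection{Terms and rewriting systems}

Let $\cF$ be a signature and $\cV$ a set of variables. We write $\cT(\cF)$ for the set of ground terms and $\Var(t)$ for the set of variables of a term $t$. A position $u$ is \emph{above} $v$, and $v$ is \emph{below} $u$, if $u$ is a proper prefix of $v$. The term $C[t]_v$ is obtained by placing $t$ in the hole of the context $C$, which is at position $v$.

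A \emph{system} $\cR$ is a set of rules $l\to r$ with $\Var(r)\subseteq\Var(l)$. Either side of a rule may be a variable. The system is \emph{linear} if no variable occurs twice in the same side of a rule. We rename the variables so that distinct rules share none. A variable of $l$ is \emph{kept} if it occurs in $r$, and \emph{erased} otherwise. The size $\|\cR\|$ is the total number of positions in the sides of the rules.

\subsection{Automata}

An \emph{automaton} $\cA=(\cF,Q,Q_f,\Gamma)$ has a finite set $Q$ of states, a set $Q_f\subseteq Q$ of final states, and transitions of the forms $f(q_1,\dots,q_n)\to q$ and $q'\to q$. It need not be deterministic. A \emph{run} on $t\in\cT(\cF\cup Q)$ is a reduction $t\to^*_{\cA}q$ to a state. It is \emph{accepting} if $q\in Q_f$. The terms of $\cT(\cF)$ that have an accepting run form the set $L(\cA)$, and such sets are called \emph{recognizable}.

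We disregard the order of independent steps and view a run as a tree of transitions, in which the children of a transition are those that produce its arguments. Each position $u$ of a term of $\cT(\cF)$ is read by exactly one transition of the first form. This transition, together with all those below it, is the \emph{subrun at $u$}. Thus a transition $q'\to q$ applied at $u$ belongs to the subruns at the positions above $u$, but not to the subrun at $u$.

\section{Bottom-up rewriting}
\label{s-bu}

The marking, the strategy and the classes of systems below are those of \cite[Section~3]{DS09}. Let $\cR$ be a linear system.

\subsection{Marking}

A \emph{marked term} $\ol t$ is a term $t$ in which each occurrence of a function symbol carries a natural number, its \emph{mark}. Removing a bar means forgetting the marks. An ordinary term is identified with the marked term whose marks are all $0$. The term $\ol t\odot n$ is obtained from $\ol t$ by replacing each mark $m$ by $\max(m,n)$.

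A \emph{marked step} with the rule $l\to r$ at the position $v$ has the form
\begin{equation}
\label{e-step}
\ol s=\ol C[\,\ol l\ol\sigma\,]_v\ \toro\ \ol C[\,r\ool\sigma\,]_v=\ol t,
\qquad x\ool\sigma=x\ol\sigma\odot M_x\quad(x\in\Var(r)),
\end{equation}
where the symbols of $r$ have mark $0$ and, with $\max\emptyset=0$,
\[
M_x=1+\max\{\text{marks above $x$ in }\ol C[\,\ol l\,]\}.
\]
A derivation $s\to_\cR^*t$ between ground terms, given with its rules and positions, determines a unique marked derivation starting from the unmarked term $s$.

\subsection{Bottom-up derivations and systems}

\begin{definition}
The step \eqref{e-step} is \emph{weakly bottom-up} ($\wbu$) if either $l\notin\cV$ and the root of $\ol l$ has mark $0$, or $l\in\cV$ and all the positions above $v$ have mark $0$. A derivation is $\bu(k)$ if, in its marked derivation, every step is $\wbu$ and every mark is at most $k$. For $k\geq1$, it is $\bu^-(k)$ if every step is $\wbu$ and uses a left-hand side $\ol l$ whose marks are less than $k$.
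\end{definition}

For $T\subseteq\cT(\cF)$, we denote by $\Anc$ the set of ground terms from which a $\bu(k)$ derivation leads to $T$. A linear system is in $\BU(k)$, resp.\ $\BU^-(k)$, if for each derivation between ground terms there is a $\bu(k)$, resp.\ $\bu^-(k)$, derivation with the same ends. The class $\BU$ is the union of the classes $\BU(k)$.

Call the step \eqref{e-step} \emph{clean} if it is $\wbu$ and all the positions above $v$ have mark $0$.

\begin{lemma}
\label{l-clean}
In a sequence of $\wbu$ steps starting from an unmarked term, every step is clean.
\end{lemma}

\begin{proof}
The first term has the following property: all the marks below a positive mark are positive. A $\wbu$ step from a term with this property is clean. A clean step preserves the property, since the symbols above $v$ and those of $r$ have mark $0$, all the marks of each $x\ool\sigma$ are positive, and nothing else changes.
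\end{proof}

\section{Inverse-preservation of recognizability}
\label{s-main}

\begin{theorem}[Durand and S\'enizergues]
\label{t-main}
Let $\cR$ be a linear system over $\cF$, let $T\subseteq\cT(\cF)$ be recognizable and let $k\geq0$. Then $\Anc$ is recognizable. An automaton for it can be computed from $\cR$, $k$ and an automaton for $T$.
\end{theorem}

\subsection{Construction}
\label{ss-construction}

Fix an automaton $\cA=(\cF,Q,Q_f,\Gamma)$ for $T$. We may assume that every ground term has a run to a certain state $\top\in Q$: it suffices to add a non-final state $\top$ with the transitions $f(\top,\dots,\top)\to\top$ for $f\in\cF$. All the automata below have $Q_f$ as their set of final states, unless they are empty.

\paragraph{One automaton for each mark}
A \emph{pattern} is a proper subterm of a left-hand side that is not a variable. Let $p$ be a pattern or a left-hand side, and let $P$ be a set of states. An \emph{assignment of $p$ in $P$} is a map $\theta$ that sends the kept variables of $p$ into $P$ and its erased variables to $\top$.

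For a pattern $p$, we write $\st{p,\theta}$ for the pair formed by $p$ and the restriction of $\theta$ to $\Var(p)$. These pairs will be used as new states. For a variable $x$ we put $\st{x,\theta}=\theta(x)$. Finally, let
\[
\delta(x,\theta)=\theta(x),\qquad
\delta(f(p_1,\dots,p_n),\theta)=f(\st{p_1,\theta},\dots,\st{p_n,\theta}).
\]

\begin{definition}
\label{d-levels}
We define automata $\cA_m$, with sets of states $Q_m$, by downward induction. For $m>k$, the automaton $\cA_m$ has no state and no transition. For $m=k,\dots,0$, it is obtained from $\cA$ by adding the state $\st{p,\theta}$ and the transition
\[
\delta(p,\theta)\to\st{p,\theta}
\]
for every pattern $p$ and every assignment $\theta$ of $p$ in $Q_{m+1}$.
\end{definition}

The shift from $m$ to $m+1$ mirrors the marking rule: when a left-hand side covers a symbol marked $m$, the kept subterms below that symbol receive marks at least $m+1$.

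Downward induction gives $Q_{m+1}\subseteq Q_m$. Hence the transitions of $\cA_m$ involve only states of $Q_m$, and
\[
\cA\subseteq\cA_k\subseteq\dots\subseteq\cA_1\subseteq\cA_0 .
\]
If $\theta$ is an assignment of a left-hand side $l$ in $Q_1$, there is a reduction $l\theta\to^*_{\cA_0}\delta(l,\theta)$ that takes the state $\st{p,\theta}$ at the root of each pattern $p$ of $l$. We call it the \emph{matching reduction}.

\begin{lemma}
\label{l-levels}
Let $s\in\cT(\cF)$.
\begin{enumerate}
\item[1.] A run of $\cA_0$ on $s$ that ends in $Q_m$ is a run of $\cA_m$. One that ends in $Q$ is a run of $\cA$.
\item[2.] Let $\theta$ be an assignment of a left-hand side $l$ in $Q_1$. If $s\to^*_{\cA_0}\delta(l,\theta)$, then $s=l\sigma$ for some $\sigma$, and this reduction consists of runs $x\sigma\to^*_{\cA_0}\theta(x)$, for $x\in\Var(l)$, followed by the matching reduction.
\end{enumerate}
\end{lemma}

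\begin{proof}
In $\cA_0$, the only transitions into $Q$ are those of $\cA$, and the only transition into a new state $\st{p,\theta}$ is $\delta(p,\theta)\to\st{p,\theta}$. Both points follow by reading the reduction from the root downwards. In point~2, $\sigma$ is well defined because $l$ is linear.
\end{proof}

\paragraph{Saturation}
We now add the transitions that account for rewriting.

\begin{definition}
\label{d-saturation}
The automaton $\cB$ is obtained from $\cA_0$ by repeating the following operation as long as it gives a new transition. Choose a rule $l\to r$, an assignment $\theta$ of $l$ in $Q_1$ and a run $r\theta\to^*q$ of the current automaton, and add the transition
\[
\delta(l,\theta)\to q .
\]
Each new transition is called a \emph{shortcut}. We record with it the chosen rule, assignment and run, and call this run its \emph{witness}.
\end{definition}

No state is added, so the process stops, and $\cB$ is computable. We give \emph{weight} $0$ to the transitions of $\cA_0$. The weight of a shortcut is $1$ plus the weight of its witness, where the weight of a run is the sum of the weights of its steps. This is well defined because a witness uses only older transitions.

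\subsection{Correctness}
\label{ss-correctness}

The automaton $\cB$ does not see the marks. They enter the proof through the following invariant.

\begin{definition}
A \emph{good run} on a marked ground term $\ol t$ is an accepting run of $\cB$ on $t$ such that, at every position with a mark $m\geq1$, the subrun is a run of $\cA_m$.
\end{definition}

On an unmarked term every accepting run is good. A term with a good run has no mark above $k$, because $\cA_m$ is empty for $m>k$.

The next two lemmas pass, in opposite directions, between runs of the forms
\begin{align}
\pi:\quad& C[l\sigma]\ \to^*_{\cA_0}\ C[l\theta]\ \to^*_{\cA_0}\ C[\delta(l,\theta)]\ \to_{\cB}\ C[q]\ \to^*_{\cB}\ q_f,
\label{e-left}\\
\pi':\quad& C[r\sigma]\ \to^*_{\cA_0}\ C[r\theta]\ \to^*_{\cB}\ C[q]\ \to^*_{\cB}\ q_f .
\label{e-right}
\end{align}
The second part of $\pi$ is the matching reduction. The two runs have the same last part, and they use the same run $\pi_x: x\sigma\to^*_{\cA_0}\theta(x)$ for each $x\in\Var(r)$. In particular, they have the same subruns at the positions incomparable with the hole of $C$. The step \eqref{e-step} does not change the marks there, so these positions need no checking.

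\begin{lemma}[from a shortcut to a step]
\label{l-forward}
If a good run $\pi$ on $\ol s$ uses a shortcut, then there are a clean step $\ol s\toro\ol t$ and a good run on $\ol t$ of smaller weight.
\end{lemma}

\begin{proof}
Choose in $\pi$ a shortcut $\delta(l,\theta)\to q$ with no shortcut below it. Let $l\to r$ and $\theta$ be its recorded rule and assignment, and let $v$ be the position where it is applied. By Lemma~\ref{l-levels}(2), $\ol s=\ol C[\,\ol l\ol\sigma\,]_v$ and $\pi$ has the form \eqref{e-left}. The shortcut belongs to no $\cA_m$. It lies in the subrun at each position above $v$, and also in the subrun at $v$ if $l\notin\cV$. These positions therefore have mark $0$, so the step \eqref{e-step} is clean.

Define $\pi'$ by \eqref{e-right}, with the witness of the shortcut as its middle part. Its weight is one less than that of $\pi$. We claim that
\[
\theta(x)\in Q_{M_x}\qquad\text{for every }x\in\Var(r).
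\]
If $M_x=1$, this holds because $\theta$ is an assignment in $Q_1$. Otherwise, since the step is clean, the positive mark $m=M_x-1$ is carried by the root of a pattern $p$ of $l$ that contains $x$. As $\pi$ is good, $\st{p,\theta}\in Q_m$, and Definition~\ref{d-levels} gives $\theta(x)\in Q_{m+1}$. This proves the claim. By Lemma~\ref{l-levels}(1), $\pi_x$ is then a run of $\cA_{M_x}$.

A position of $\ol t$ that is comparable with $v$ and has a positive mark lies in some $x\ool\sigma$. Its subrun is part of $\pi_x$, and its mark is either $M_x$ or the mark it had in $\ol s$. The required condition holds in the first case by what we have just shown, and in the second because $\pi$ is good. Hence $\pi'$ is good.
\end{proof}

\begin{lemma}[from a step to a shortcut]
\label{l-backward}
Let $\ol s\toro\ol t$ be a clean step, where the marks of $\ol s$ are at most $k$. If $\ol t$ has a good run, then so has $\ol s$.
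\end{lemma}

\begin{proof}
Write the step as in \eqref{e-step} and let $\pi'$ be a good run on $\ol t$. Each $x\in\Var(r)$ occurs once in $r$. Let $\pi_x$ be the subrun of $\pi'$ at the root of the corresponding subterm $x\ool\sigma$, and let $\theta(x)$ be the state in which it ends. That root has a mark at least $M_x\geq1$, so $\pi_x$ is a run of $\cA_{M_x}$ and
\[
\theta(x)\in Q_{M_x}\subseteq Q_1 .
\]
For an erased variable $x$ of $l$, let $\theta(x)=\top$ and let $\pi_x$ be a run of $\cA$ from $x\sigma$ to $\top$. Then $\theta$ is an assignment of $l$ in $Q_1$, and $\pi'$ has the form \eqref{e-right} for some state $q$. Since $\cB$ is saturated, it contains the transition $\delta(l,\theta)\to q$. Thus \eqref{e-left} defines an accepting run $\pi$ on $s$.

Consider a position of $\ol s$ that is comparable with $v$ and has a mark $m$ with $1\leq m\leq k$. The step being clean, there are two cases.

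\smallskip\noindent
\textbf{Case 1}: the position lies in some $x\ol\sigma$. If $x$ is erased, the subrun is a run of $\cA\subseteq\cA_m$. If $x$ is kept, the same subrun occurs in $\pi'$ at a position with a mark $m'\geq m$, so it is a run of $\cA_{m'}\subseteq\cA_m$.

\smallskip\noindent
\textbf{Case 2}: the position is the root of a pattern $p$ of $l$. Each kept variable $x$ of $p$ has $M_x\geq m+1$, hence $\theta(x)\in Q_{m+1}$. So the subrun, which is a run of $\cA_0$, ends in $\st{p,\theta}\in Q_m$. By Lemma~\ref{l-levels}(1) it is a run of $\cA_m$.

\smallskip\noindent
Hence $\pi$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We show that $L(\cB)=\Anc$.

Let $s\in L(\cB)$. Being unmarked, $s$ has a good run. Apply Lemma~\ref{l-forward} until the run has no shortcut; this happens eventually because the weight decreases. We obtain a sequence of clean steps $s\toro^*\ol t$. All its terms have good runs, hence marks at most $k$, so the derivation $s\to_\cR^*t$ is $\bu(k)$. The last run is an accepting run of $\cA_0$, and $t\in T$ by Lemma~\ref{l-levels}(1).

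Conversely, let $s\toro^*\ol t$ be the marked version of a $\bu(k)$ derivation with $t\in T$. An accepting run of $\cA$ on $t$ is a good run on $\ol t$, because $\cA\subseteq\cA_m$ for all $m\leq k$. The steps are clean by Lemma~\ref{l-clean}. Applying Lemma~\ref{l-backward} to each of them, from the last to the first, gives $s\in L(\cB)$.
\end{proof}

\begin{corollary}
Every system in $\BU$ inverse-preserves recognizability.
\end{corollary}

\begin{proof}
For $\cR\in\BU(k)$, the set of all ancestors of $T$ is $\Anc$.
\end{proof}

\begin{example}
Take the system $\{gfg(x)\to f(x)\}$ of \cite[Section~6]{DS09}, with $f$ and $g$ unary, and $T=\{f(c)\}$. The ancestors of $T$ are the terms $g^nfg^n(c)$, where exponents denote iteration. They do not form a recognizable set. The $i$-th step from such a term creates the mark $i$, so the $\bu(k)$ ancestors are those with $n\leq k$.

Let $\cA$ have, besides the transitions for $\top$, the transitions $c\to q_0$ and $f(q_0)\to e_0$, with $e_0$ final. For $j<k$ put
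\[
q_{j+1}=\st{g(x),\,x\mapsto q_j},\qquad e_{j+1}=\st{fg(x),\,x\mapsto q_j}.
\]
Then $q_j,e_j\in Q_{k-j}$. For $j<k$, the automaton $\cA_0$ has the transitions $g(q_j)\to q_{j+1}$ and $f(q_{j+1})\to e_{j+1}$, and the run $f(q_j)\to e_j$ yields the shortcut $g(e_{j+1})\to e_j$. So $\cB$ counts up to $n\leq k$ below $f$, and counts back down to $0$ above it.
\end{example}

\subsection{Complexity}
\label{ss-complexity}

Assume that $\cR$ is not empty, and let $a\geq1$ bound the number of variables in each right-hand side. Put
\[
N=(1+\|\cR\|)^{1+a+\dots+a^{k}}\,|Q|^{a^k},\qquad
N^-=(1+\|\cR\|)^{1+a+\dots+a^{k-1}}\,|Q|^{a^k}.
\]

\begin{proposition}
\label{p-complexity}
The automaton $\cB$ has at most $N$ states. It can be computed in time polynomial in $N$ and in the sizes of $\cF$ and $\cA$. For $k\geq1$, the ancestors of $T$ under $\bu^-(k)$ derivations are recognized by an automaton for which the same holds with $N^-$ in place of $N$.
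\end{proposition}

\begin{proof}
There are at most $\|\cR\|$ patterns, and each has at most one assignment in $Q_{k+1}=\emptyset$. So $|Q_k|\leq(1+\|\cR\|)\,|Q|$ and, for $m<k$,
\[
|Q_m|\leq|Q|+\|\cR\|\,|Q_{m+1}|^a\leq(1+\|\cR\|)\,|Q_{m+1}|^a .
\]
This gives $|Q_0|\leq N$. The same count bounds by $N$ the number of pairs formed by a rule and an assignment of its left-hand side in $Q_1$. Hence there are at most $N^2$ shortcuts. Each is found by at most $N^2$ tests of the form $r\theta\to^*q$, and such a test takes polynomial time.

For $\bu^-(k)$, change Definition~\ref{d-levels} by setting $\cA_k=\cA$. Now $|Q_k|=|Q|$, which replaces $N$ by $N^-$. Lemmas~\ref{l-levels} and~\ref{l-forward} keep their proofs. Moreover, $Q_k$ contains no new state, so in the step given by Lemma~\ref{l-forward} all the marks of $\ol l$ are less than $k$. Lemma~\ref{l-backward} keeps its proof for steps with this property, since then $m<k$ in Case~2. Finally, by Lemma~\ref{l-clean}, every step of a $\bu^-(k)$ derivation has $M_x\leq k$, so all its marks are at most $k$. The proof of Theorem~\ref{t-main} therefore applies with $\bu^-(k)$ in place of $\bu(k)$.
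\end{proof}

For $\cR\in\BU^-(k)$, the second automaton recognizes all the ancestors of $T$. Apart from the cost of reading the signature, it is computed in time polynomial in $\|\cR\|^{k a^{k-1}}\|\cA\|^{a^k}$, where $\|\cA\|=|Q|+|\Gamma|$. This is the bound for term rewriting systems in \cite[Section~4.3]{DS09}, where $a$ counts the variables of the left-hand sides.

\section{Perspectives}
\label{s-persp}

We leave two questions open.
\begin{enumerate}
\item Right-linearity is used only once, to define $\theta$ in Lemma~\ref{l-backward}. Does a deterministic version of the saturation give an equally short proof of the theorem of \cite{DSy11} on left-linear bounded rewriting?
\item Proposition~\ref{p-complexity} does not track the degree of the polynomial. Does a careful implementation of Definition~\ref{d-saturation} attain the cubic bound proved in \cite{DS09} for semi-Thue systems in $\BU^-(1)$?
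\end{enumerate}

\end{document}
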